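\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Av}{\operatorname{Av}}
\title{Logarithmically summable Fredholm modules over higher rank groups and lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

This note determines how fast the singular values of the commutators of a nontrivial Fredholm module over a higher rank lattice can decay.

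We first recall the background. A Fredholm module $(\cH,\rho,F)$ is finitely summable over a dense subalgebra if the commutators $[F,\rho(a)]$ with elements of that subalgebra lie in a Schatten ideal $\ell^p(\cH)$. Its index pairing is then given by Connes' character formula \cite{Co1}. Nontrivial modules that are finitely summable over the group ring exist for the reduced $C^*$-algebras of free groups \cite{Co1} and, more generally, of hyperbolic groups \cite{EN,CP}.

Puschnigg \cite{Pu} proved that there are none for a higher rank lattice $\Gamma$. He showed that every module over $C^*_{max}(\Gamma)$ which is finitely summable over $\C\Gamma$ is homotopic to a finite dimensional virtual representation. His proof rests on the vanishing of $H^1(\Gamma,\ell^p(\cH))$, deduced from the work of Bader, Furman, Gelander and Monod \cite{BFGM}. That vanishing theorem has since been extended to noncommutative $L^p$-spaces \cite{Ol} and to all uniformly convex spaces \cite{La,Op,LS}. However, a uniformly convex symmetrically normed ideal is contained in a Schatten ideal, so these extensions cover no further modules. To our knowledge, Puschnigg's theorem is still the strongest result on the question.

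One may ask whether its two hypotheses, the Schatten ideal and the group ring, can be relaxed. For the first, let $\Li$ and $\Li_0$ be the ideals of operators whose $N$-th singular value is $O(1/\log N)$ and $o(1/\log N)$, respectively.

\begin{theorem}\label{intro1}
Let $G$ be a finite product of connected simple real Lie groups with finite centre and real rank at least two, and let $\Gamma\subset G$ be a lattice.
\begin{itemize}
\item[i)] Every $\Li_0$-summable Fredholm representation of $G$ is homotopic to a multiple of the trivial representation.
\item[ii)] Every Fredholm module over $C^*_{max}(\Gamma)$ with $[F,\rho(\Gamma)]\subset\Li_0$ is homotopic to a finite dimensional virtual representation.
\item[iii)] Both assertions become false if $\Li_0$ is replaced by $\Li$.
\item[iv)] Let $J$ be any operator ideal. There is a Fredholm module over $C^*_{red}(\Gamma)$ with $[F,\rho(\Gamma)]\subset J$ and nonzero index pairing if and only if $J\supset\Li$.
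\end{itemize}
\end{theorem}

The rigidity statements hold over all local fields. Part iv) holds for all lattices in semisimple Lie groups of real rank at least two, including lattices in products of rank one groups.

The second hypothesis cannot be dropped. Puschnigg's theorem has been read as evidence that nontrivial classes over $C^*_{red}(\Gamma)$ are not finitely summable over any dense subalgebra; see the introduction of \cite{DGL}. In fact all of them are.

\begin{theorem}\label{intro2}
Let $A$ be $C^*_{red}(\Gamma)$, with $\Gamma$ as above, or any separable unital simple $C^*$-algebra. Every $K$-homology class of $A$ is represented by a Fredholm module whose commutators with a suitable dense $*$-subalgebra have finite rank.
\end{theorem}

Finite rank representatives were known for graph algebras \cite{Cr}. Some assumption on $A$ is needed, by a commutative example of Goffeng and Mesland \cite{GM}.

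Theorem \ref{intro1} does not come from a vanishing theorem in cohomology, since $F$ need not be a compact perturbation of an invariant operator (Remark \ref{loglog}). Instead we average the translates of $F$ over a sphere of radius $n$. By the decay of matrix coefficients, the $e^{\delta n}$ largest singular values of the commutators are negligible there, for a small $\delta>0$. In higher rank, two points of the sphere are joined by a path of length $O(n)$ which stays far from the centre. So the translates oscillate by $o(1)$ on the sphere, and their average is almost invariant and almost an involution.

Averages over large spheres are also the basis of strong property (T) \cite{La,dlS}, and variances are used in \cite{EN} to construct summable modules. The module in iii) is the $\gamma$-element of Kasparov \cite{Ka}, in the form given by Connes \cite[IV.9.$\alpha$]{Co2}. Logarithmic thresholds for unbounded modules appear in the work of Voiculescu \cite{Vo}.

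Section 2 fixes the definitions and section 3 states the results. Section 4 collects what we need about semisimple groups, and section 5 contains the proofs.

\section{The setup}

\subsection{Operator ideals}

Fredholm modules act on separable Hilbert spaces. For a compact operator $T$, let $\mu_N(T)$ be its distance from the operators of rank at most $N$. This is its $(N+1)$-st singular value, and
\begin{equation}\label{fan}
\mu_{M+N}(S+T)\le\mu_M(S)+\mu_N(T),\qquad \mu_{M+N}(ST)\le\mu_M(S)\,\mu_N(T).
\end{equation}
An {\bf ideal} is a nonzero proper two-sided ideal $J\subset\mathcal L(\cH)$. If $T\in J$ and $\mu_N(S)=O(\mu_N(T))$, then $S\in J$. The {\bf Macaev ideal} $\mathcal M$ is defined by $\sum_{N\ge1}\mu_N(T)/N<\infty$. For all $p<\infty$,
$$\ell^p(\cH)\subsetneq\mathcal M\subsetneq\Li_0\subsetneq\Li .$$

\subsection{Summable Fredholm representations}

Let $\Lambda$ be a second countable locally compact group with a compact symmetric generating set $\Sigma$ and word length $|\cdot|$. For a unitary representation $\rho$ we write $\lambda\cdot T=\rho(\lambda)T\rho(\lambda)^{-1}$. We call $\rho$ tempered if it is weakly contained in the regular representation.

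A {\bf Fredholm representation} $(\cH,\rho,F)$ consists of a unitary representation and a bounded operator $F$ such that $F-F^*$, $F^2-1$ and
$$b(\lambda)=\lambda\cdot F-F\qquad(\lambda\in\Lambda)$$
are compact, with $b$ norm continuous. In the even case $\cH$ is graded, $\rho$ is even and $F$ is odd. In the odd case there is no grading.

A Fredholm representation defines a Fredholm module over $C^*_{max}(\Lambda)$, and over $C^*_{red}(\Lambda)$ if $\rho$ is tempered. For discrete $\Lambda$, every module over these algebras is of this form after compression by $\rho(1)$. Homotopy is meant in the sense of Kasparov \cite{Ka}, that is, equality of $KK$-classes.

\begin{definition}
The {\bf modulus} of $(\cH,\rho,F)$ is the sequence
$$\eps(N)=\sup_{\lambda\in\Sigma}\mu_N(b(\lambda)).$$
The Fredholm representation is {\bf $J$-summable} if the diagonal operator with entries $\eps(N)$ belongs to $J$.
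\end{definition}

The identity $b(\lambda\lambda')=b(\lambda)+\lambda\cdot b(\lambda')$ and \eqref{fan} give
\begin{equation}\label{word}
\mu_{N|\lambda|}(b(\lambda))\le|\lambda|\,\eps(N).
\end{equation}
So the notion does not depend on $\Sigma$. For discrete $\Lambda$ it means that $[F,\rho(\C\Lambda)]\subset J$. A $p$-summable Fredholm representation in the sense of \cite{Pu} has $\eps(N)=O(N^{-1/p})$. We impose no summability condition on $F^2-1$. Passing to the real part of $F$, we assume from now on that $F=F^*$.

\section{Results}

A {\bf higher rank group} is either a connected simple Lie group with finite centre and real rank at least two, or the group of $k$-points of a connected almost simple algebraic group of $k$-rank at least two over a local field $k$. In the odd case, ``finite dimensional virtual representation'' is to be read as ``zero''.

\begin{theorem}\label{max}
Let $\Lambda$ be a finite product of higher rank groups or a lattice in such a product. Let $\mathcal E=(\cH,\rho,F)$ be a $J$-summable Fredholm representation of $\Lambda$.
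\begin{itemize}
\item[i)] If $J\subset\Li_0$, then $\mathcal E$ is homotopic to a finite dimensional virtual representation.
\item[ii)] If $J\not\supset\Li$, then $\mathcal E$ has the same index pairing with $K_*(C^*_{max}(\Lambda))$ as some finite dimensional virtual representation.
\item[iii)] If $J\subset\mathcal M$, then $F$ is a compact perturbation of an operator commuting with $\rho(\Lambda)$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{red}
Let $\Gamma$ be a lattice in $G$, where $G$ is a finite product of higher rank groups, or a connected semisimple Lie group with finite centre, no compact factors and real rank at least two. Let $\mathcal E$ be a Fredholm module over $C^*_{red}(\Gamma)$ which is $J$-summable over $\C\Gamma$.
\begin{itemize}
\item[i)] If $J\subset\Li_0$, then $[\mathcal E]=0$ in $KK_*(C^*_{red}(\Gamma),\C)$.
\item[ii)] If $J\not\supset\Li$, then $\mathcal E$ pairs trivially with $K_*(C^*_{red}(\Gamma))$.
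\end{itemize}
\end{theorem}

\begin{theorem}\label{sharp}
Let $G$ be as in Theorem \ref{red}, with archimedean factors only. Then $G$ has a tempered, $\Li$-summable, even Fredholm representation of index one. For every lattice $\Gamma\subset G$ it defines an $\Li$-summable module over $C^*_{red}(\Gamma)$ whose pairing with $[1]$ equals one. If $G$ is a product of higher rank groups, it is not homotopic to a finite dimensional virtual representation, either over $G$ or over $\Gamma$.
\end{theorem}

These three theorems contain Theorem \ref{intro1}, because a connected noncompact simple Lie group has no nontrivial finite dimensional unitary representation. Two points are not settled here. We prove optimality only for archimedean groups. And for ideals that neither contain $\Li$ nor lie in $\Li_0$, we determine the index pairing but not the $KK$-class.

\begin{theorem}\label{dense}
Let $A$ be a separable unital $C^*$-algebra with a faithful irreducible representation whose image contains no nonzero compact operator. Let $x_1,x_2,\dots\in KK_*(A,\C)$. Then there are a dense $*$-subalgebra $\mathcal A\subset A$ and representatives $(\cH_j,\rho_j,F_j)$ of the $x_j$ such that $F_j=F_j^*$ and the operators $F_j^2-1$ and $[F_j,\rho_j(a)]$ have finite rank for all $j$ and all $a\in\mathcal A$.
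\end{theorem}

The hypothesis holds whenever $A$ is simple and infinite dimensional, and the conclusion is obvious for matrix algebras.

\begin{cor}\label{densecor}
The conclusion of Theorem \ref{dense} holds for $A=C^*_{red}(\Gamma)$, with $\Gamma$ as in Theorem \ref{red}.
\end{cor}

\section{The work of Cowling, Oh, Shalom and de la Salle}

We treat two cases together.
\begin{itemize}
\item[(I)] $G=G_1\times\dots\times G_r$ is a product of higher rank groups, and $\Lambda$ is $G$ or a lattice in $G$. We let $X_i$ be the symmetric space or Bruhat--Tits building of $G_i$.
\item[(II)] $G$ is a semisimple Lie group as in Theorem \ref{red}, $\Lambda$ is an irreducible lattice, and only tempered representations are considered. We put $r=1$ and let $X_1$ be the symmetric space of $G$.
\end{itemize}
The group $G$ acts properly and cocompactly on $X=\prod X_i$, which we equip with the maximum metric. Fix a base point $o=(o_i)$, with $o_i$ a special vertex when $X_i$ is a building, and let $K$ be its stabilizer. Put
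$$h(x)=\min_i d(o_i,xo_i),\qquad x\in G.$$

For a connected Lie group $G_i$ put $G_i^+=G_i$. For an algebraic group let $G_i^+$ be the image of the $k$-points of its simply connected cover. Let $G^+=\prod G_i^+$, and $G^+=G$ in case (II). Then $G/G^+$ is compact abelian, so $G^0=G^+K$ is an open normal subgroup of finite index.

\subsection{Decay of matrix coefficients}

\begin{theorem}{\bf (Cowling, Oh; Cowling--Haagerup--Howe)}\label{decay}
Let $R$ be a unitary representation of $G$ which has no nonzero $G^+$-fixed vector in case (I), and is tempered in case (II). There are $C,c>0$ such that, for all $K$-fixed vectors $v,w$ and all $x\in G$,
$$|\langle R(x)v,w\rangle|\le Ce^{-c\,h(x)}\|v\|\,\|w\|.$$
\end{theorem}

\begin{proof}
Case (II) is \cite[Theorem 2]{CHH} together with the exponential decay of Harish-Chandra's function. In case (I), $R$ is a sum of subrepresentations $R_i$ without $G_i^+$-fixed vectors, so we may assume $r=1$. The result is then in \cite{Cow} and \cite[Theorem 1.1]{Oh}, except in characteristic two. The following argument covers all nonarchimedean fields.

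By the Cartan decomposition, $G=LA^+L$ with $L$ compact, where $A^+$ is a monoid generated by finitely many dominant elements $a_j\in G^+$ of a maximal split torus, each generating an unbounded subgroup. Choose a compact open subgroup $I$ with an Iwahori factorization, so small that it fixes $R(g)v$ for all $K$-fixed $v$ and all $g\in L\cup L^{-1}$. Let $P$ be the projection onto the $I$-fixed vectors. The operators $T_a=PR(a)P$ satisfy $T_aT_{a'}=T_{aa'}$ on $A^+$ \cite[1.4.4, 4.1.5]{Ca}. So it suffices to show that each $T_{a_j}$ has spectral radius less than one.

Otherwise there are $I$-fixed unit vectors $v_n$ and a number $\zeta$ of modulus one with $T_{a_j}v_n-\zeta v_n\to0$. Hence $R(a_j)v_n-\zeta v_n\to0$. In an ultrapower, $(v_n)$ is an $I$-fixed eigenvector of $a_j$, and it generates a continuous representation. By the Howe--Moore theorem \cite{HM} it is fixed by $G^+$. So $R$ has almost $G^+$-invariant vectors, contradicting property (T) of $G^+$.
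\end{proof}

\subsection{Integrability and property (T)}

If $\Lambda$ is a lattice, let $\Omega$ be a Borel fundamental domain for $\Lambda\backslash G$, normalize Haar measure so that $|\Omega|=1$, and define $\sigma:G\to\Lambda$ by $g\in\sigma(g)\Omega$. If $\Lambda=G$, let $\Omega=\{1\}$ with the point mass, and $\sigma=\mathrm{id}$. In both cases $\sigma(\lambda g)=\lambda\sigma(g)$. For a $\Lambda$-invariant function $f\ge0$ on $G$ and a compact set $U$,
\begin{equation}\label{fold}
\int_\Omega f(\omega x)\,d\omega=\int_\Omega f,\qquad \int_Uf(ux)\,du\le C_U\int_\Omega f\qquad(x\in G).
\end{equation}

\begin{theorem}{\bf (Shalom, de la Salle)} \cite[\S2]{Sh}, \cite[\S5]{dlS}\label{integrable}
The group $\Lambda$ is compactly generated, and $\Omega$ can be chosen so that $x\mapsto\int_\Omega|\sigma(\omega x)|\,d\omega$ is bounded on compact subsets of $G$.
\end{theorem}

This is trivial for $\Lambda=G$. For non-uniform lattices it relies on the non-distortion theorem of \cite{LMR}. We fix such an $\Omega$.

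In case (I), $\Lambda$ has property (T) \cite{BHV}. We use two standard consequences.
\begin{itemize}
\item There is a compactly supported probability measure $\nu$ on $\Lambda$ which acts with norm at most $\frac12$ in every unitary representation without nonzero fixed vectors.
\item Every finite dimensional irreducible representation is isolated in the unitary dual. It therefore determines a central projection in $C^*_{max}(\Lambda)$, its {\bf Kazhdan projection}, which acts in each representation as the projection onto the corresponding isotypic component.
\end{itemize}

\section{Proofs}

Constants $C$ may depend on the groups and on the given Fredholm representation, and $C_U$ also on the set $U$. They never depend on $N$, $n$, $x$ or $\xi$.

\subsection{Geometry of symmetric spaces and buildings}

The first lemma is the familiar linear divergence of spaces of higher rank.

\begin{lemma}\label{chain}
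There are a compact neighbourhood $Q=KQK$ of $1$ in $G$ and elements $x_n\in G$ with $x_n^{-1}x_{n+1}\in Q$, such that the following holds. If $L\subset G$ is compact and $n$ is large, then for every $v\in L$ there are $y_0=x_n,y_1,\dots,y_m=vx_n$ with
$$m\le Cn,\qquad y_j^{-1}y_{j+1}\in Q,\qquad h(y_j)\ge n/4.$$
\end{lemma}

\begin{proof}
Choose $D$ so that every point of $X$ is within $D$ of $Go$, and put $Q=\{g: d(o,go)\le2D+1\}$. Fix a geodesic ray from $o_i$ in each $X_i$. Choose $x_n$ so that $x_no_i$ is within $D$ of the point at time $n$ on the $i$-th ray, for all $i$. For large $n$, the points $p=x_no_i$ and $p'=vx_no_i$ have distance between $2n/3$ and $2n$ from $o_i$.

They lie in a common flat or apartment $E\subset X_i$, of dimension at least two. Let $q$ be the point of $E$ nearest to $o_i$. By nonpositive curvature,
$$d(o_i,y)\ge\max\{d(o_i,q),d(q,y)\}\qquad(y\in E).$$
If $d(o_i,q)\ge n/3$, join $p$ to $p'$ by a segment. Otherwise $p$ and $p'$ have distance between $n/3$ and $2n$ from $q$. In that case go radially from $p$ to the sphere of radius $n/3$ about $q$ in $E$, then along this sphere, then radially to $p'$. Either path has length at most $6n$ and stays at distance at least $n/3$ from $o_i$.

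Run through these paths one factor at a time, subdivide into steps of length at most one, and approximate the subdivision points by points of $Go$.
\end{proof}

\subsection{Averages of operator fields}

Fix a Fredholm representation $(\cH,\rho,F)$ of $\Lambda$. Let $\E$ be the orthogonal projection of the Hilbert--Schmidt space $\ell^2(\cH)$ onto the $\Lambda$-invariant operators. The operator $\E(T)$ lies in the closed convex hull of $\Lambda\cdot T$. So $\E$ is positive, does not increase the trace of positive operators, and extends to a contraction of the compact operators. It commutes with multiplication by invariant operators. If $\rho$ is tempered then so is $\rho\otimes\bar\rho$, and $\E=0$ because $\Lambda$ is not amenable.

A {\bf field} is a measurable map $Y:G\to\mathcal L(\cH)$ with $Y(\lambda gk)=\lambda\cdot Y(g)$ for $\lambda\in\Lambda$ and $k\in K$. Whenever the expressions make sense we put
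$$\|Y\|_2^2=\int_\Omega\|Y(\omega)\|_2^2\,d\omega,\qquad\overline Y=\E\int_\Omega Y,\qquad \Av_UY(x)=\frac1{|U|}\int_UY(ux)\,du.$$
A compact set $U=UK$ of positive measure is {\bf balanced} if it meets all cosets of $G^0$ in sets of equal measure. Every compact set lies in a balanced one.

\begin{lemma}\label{mix}
There is $c>0$ such that for every balanced $U$, every field $Y$ with $\|Y\|_2<\infty$ and every $x\in G$,
$$\|\Av_UY(x)-\overline Y\|_2\le C_U\,e^{-c\,h(x)}\|Y\|_2.$$
If $Y$ is a bounded selfadjoint field with compact values, then $\Av_UY(x)\to\overline Y$ in operator norm as $h(x)\to\infty$.
\end{lemma}

\begin{proof}
Let $\mathcal V$ be the Hilbert space of $\Lambda$-equivariant maps $G\to\ell^2(\cH)$ with $\|Y\|_2<\infty$, and let $G$ act on it by right translations $R$. This representation is induced from $\rho\otimes\bar\rho$, so it is tempered in case (II). By \eqref{fold}, the mean over $U$ is a bounded operator $I_U:\mathcal V\to\ell^2(\cH)$. Since $U=UK$, the range of $I_U^*$ consists of $K$-fixed vectors. Moreover $\Av_UY(x)=I_UR(x)Y$.

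Write $Y=Y^++Y'$, where $Y^+$ is $G^+$-fixed and $Y'$ is orthogonal to the $G^+$-fixed vectors. Both summands are $K$-fixed. Theorem \ref{decay}, applied to $\langle R(x)Y',I_U^*T\rangle$ for $T\in\ell^2(\cH)$, gives
$$\|I_UR(x)Y'\|_2\le C_Ue^{-c\,h(x)}\|Y\|_2.$$
The map $Y^+$ factors through the finite group $G/G^0$. As $U$ is balanced, $I_UR(x)Y^+$ is its mean over this group, which is the projection of $Y$ onto the $G$-fixed vectors. These are the constant maps with invariant value, so the projection is $\overline Y$.

For the last claim, cut off the spectrum of $Y(g)$ near zero, and replace the result by zero wherever its rank is large. This gives fields $Y_1$ with $\|Y_1\|_2<\infty$ and with $\int_\Omega\|Y-Y_1\|$ as small as we like. Now apply \eqref{fold} and the first claim.
\end{proof}

We attach to $F$ the field
$$\Phi(g)=\frac1{|Q|}\int_Q\sigma(gq)\cdot F\,dq.$$
Its values are selfadjoint compact perturbations of $F$, of norm at most $\|F\|$.

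\begin{lemma}\label{step}
For every $N\ge1$ there is an invariant projection $P_N$ of rank at most $CN^2$ with the following property. If $U$ is balanced, $x\in G$, $q\in Q$, and $\xi$ is a unit vector with $P_N\xi=0$, then
$$\int_U\|(\Phi(uxq)-\Phi(ux))\xi\|\,du\le C_U\big(\eps(N)+N^{-1/2}+N^{1/4}e^{-c\,h(x)/2}\big).$$
\end{lemma}

\begin{proof}
Put $B(\lambda)=\big((|b(\lambda)|-|\lambda|\eps(N))_+\big)^2$. This positive operator has norm at most $4\|F\|^2$ and, by \eqref{word}, rank at most $N|\lambda|$. For every unit vector $\eta$,
\begin{equation}\label{split}
\|b(\lambda)\eta\|\le|\lambda|\eps(N)+\langle B(\lambda)\eta,\eta\rangle^{1/2}.
\end{equation}
For $s,s'\in Q^2$ write $\alpha=\sigma(gs)^{-1}\sigma(gs')$, so that
$$\sigma(gs')\cdot F-\sigma(gs)\cdot F=\sigma(gs)\cdot b(\alpha).$$
Define
$$f(g)=\iint_{Q^2\times Q^2}|\alpha|\,ds\,ds',\qquad Y(g)=\iint_{Q^2\times Q^2}\sigma(gs)\cdot B(\alpha)\,ds\,ds'.$$
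The function $f$ is $\Lambda$-invariant, and $\int_\Omega f<\infty$ by \eqref{fold} and Theorem \ref{integrable}. The map $Y$ is a positive field with $\|Y(g)\|\le C$ and $\Tr Y(g)\le CNf(g)$. Hence
$$\|Y\|_2^2\le CN,\qquad\Tr\overline Y\le CN.$$
Since $Q$ and $qQ$ lie in $Q^2$, inequality \eqref{split} and Cauchy--Schwarz give
\begin{equation}\label{point}
\|(\Phi(gq)-\Phi(g))\xi\|\le C\big(\eps(N)f(g)+\langle Y(g)\xi,\xi\rangle^{1/2}\big).
\end{equation}

Let $P_N$ be the spectral projection of $\overline Y$ for $(1/N,\infty)$. It is invariant and has rank at most $CN^2$. If $P_N\xi=0$, then Lemma \ref{mix} yields
$$\langle\Av_UY(x)\xi,\xi\rangle\le N^{-1}+C_UN^{1/2}e^{-c\,h(x)}.$$
Integrate \eqref{point} at $g=ux$ over $u\in U$, using \eqref{fold} for the first term and Cauchy--Schwarz for the second.
\end{proof}

\subsection{Almost invariant perturbations}

Given $\delta>0$, we write
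$$N_n=\lceil e^{\delta n}\rceil,\qquad\eps_n=\eps(N_n)+e^{-\delta n/2}.$$
The next proposition is the main step. It requires no summability assumption.

\begin{prop}\label{key}
In cases (I) and (II) there are $\delta>0$, selfadjoint compact perturbations $F_n$ of $F$ with $\|F_n\|\le\|F\|$, and a finite sum $z$ of Kazhdan projections, such that for large $n$:
\begin{itemize}
\item[i)] $\|F_{n+1}-F_n\|\le C\eps_n$.
\item[ii)] $\|\lambda\cdot F_n-F_n\|\le C_L\,n\eps_n$ for all $\lambda$ in any given compact set $L\subset\Lambda$.
\item[iii)] $\|F_n\xi\|^2\ge\frac12-Cn\eps_n$ for all unit vectors $\xi$ with $\rho(z)\xi=0$.
\end{itemize}
In the graded case the $F_n$ are odd. If $\rho$ is tempered, one can take $z=0$.
\end{prop}

\begin{proof}
Put $\delta=c/16$ and $p_n=P_{N_n}$. Fix a balanced set $U_0$ and let
$$F_n=\Av_{U_0}\Phi(x_n).$$
We estimate separately on the kernel and on the range of $p_n$.

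Let $U$ be balanced and $h(x)\ge n/4$, so that $e^{-c\,h(x)}\le e^{-4\delta n}$. For $q\in Q$ and a unit vector $\xi\in\ker p_n$, Lemma \ref{step} gives
\begin{equation}\label{high}
\int_U\|(\Phi(uxq)-\Phi(ux))\xi\|\,du\le C_U\eps_n.
\end{equation}
The field $\Phi p_n$ satisfies $\|\Phi p_n\|_2\le CN_n$. Its values are averages of translates of $Fp_n$, so $\overline{\Phi p_n}=\E(Fp_n)$. Lemma \ref{mix} therefore gives
\begin{equation}\label{low}
\|\Av_{U_0}\Phi(x)\,p_n-\E(Fp_n)\|\le C\eps_n.
\end{equation}
Assertion i) follows from \eqref{high} with $x=x_n$ and $q=x_n^{-1}x_{n+1}$, together with \eqref{low} for $x_n$ and $x_{n+1}$.

Now sum \eqref{high} along the chain of Lemma \ref{chain} from $x_n$ to $vx_n$, and integrate over $v\in U^{-1}U$. Since $uU^{-1}U\supset U$ for $u\in U$, we obtain
\begin{equation}\label{osc}
\iint_{U\times U}\|(\Phi(u'x_n)-\Phi(ux_n))\xi\|\,du\,du'\le C_U\,n\eps_n
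\end{equation}
for large $n$ and all unit vectors $\xi\in\ker p_n$. We have $\lambda\cdot F_n=\Av_{\lambda U_0}\Phi(x_n)$. Taking $U\supset U_0\cup LU_0$ in \eqref{osc} proves ii) on $\ker p_n$. On the range of $p_n$ it follows from \eqref{low}, because $p_n$ and $\E(Fp_n)$ are invariant.

For iii), consider the positive operator
$$W_n=\Av_{U_0}(\Phi^2)(x_n)-F_n^2.$$
The number $\langle W_n\xi,\xi\rangle$ is the variance of $u\mapsto\Phi(ux_n)\xi$ on $U_0$. As $\Phi$ is bounded, \eqref{osc} gives
\begin{equation}\label{var1}
\langle W_n\xi,\xi\rangle\le Cn\eps_n\|\xi\|^2\qquad(\xi\in\ker p_n).
\end{equation}
By Lemma \ref{mix}, $\Av_{U_0}(\Phi^2)(x_n)$ converges in norm to $1+T_0$, where $T_0=\overline{\Phi^2-1}$ is compact and invariant. If $\rho$ is tempered, then $p_n=0$ and $T_0=0$, and iii) holds with $z=0$. So we may assume that we are in case (I).

Let $\xi$ be a unit vector in the range of $p_n$, and put $\Psi(g)=\Phi(g)p_n-\E(Fp_n)$. The variance is at most the mean of $\|\Psi(ux_n)\xi\|^2$. Since $\|\Psi^*\Psi\|_2\le CN_n$, Lemma \ref{mix} gives
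$$\langle W_n\xi,\xi\rangle\le\langle\overline{\Psi^*\Psi}\,\xi,\xi\rangle+C\eps_n.$$
Let $\theta$ be the square root of the image under $\E$ of the projection onto $\C\xi$. It is invariant, $p_n\theta=\theta$, and
$$\langle\E(S^*S)\xi,\xi\rangle=\|S\theta\|_2^2\qquad\text{for compact }S.$$
Each $\Psi(\omega)\theta$ is an average of translates of $Z=F\theta-\E(F\theta)$. Since $\E(Z)=0$, we have $\|\nu\cdot Z\|_2\le\frac12\|Z\|_2$. Therefore
$$\langle\overline{\Psi^*\Psi}\,\xi,\xi\rangle=\int_\Omega\|\Psi(\omega)\theta\|_2^2\le\|Z\|_2^2\le4\|Z-\nu\cdot Z\|_2^2=4\|(F-\nu\cdot F)\theta\|_2^2.$$
The operator $F-\nu\cdot F$ is compact. So $T_1=4\,\E((F-\nu\cdot F)^2)$ is a compact invariant operator, independent of $n$, and
\begin{equation}\label{var2}
\langle W_n\xi,\xi\rangle\le\langle T_1\xi,\xi\rangle+C\eps_n\|\xi\|^2\qquad(\xi\in p_n\cH).
\end{equation}

The spectral subspaces of $T_0$ and $T_1$ away from zero are finite dimensional subrepresentations. Hence there is a finite sum $z$ of Kazhdan projections such that $T_0$ and $T_1$ have norm at most $\frac18$ on $\ker\rho(z)$. This kernel is stable under $p_n$. For a unit vector $\xi$ in it, write $\xi=p_n\xi+(1-p_n)\xi$. Then \eqref{var1} and \eqref{var2} give $\langle W_n\xi,\xi\rangle\le\frac14+Cn\eps_n$. Consequently
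$$\|F_n\xi\|^2\ge1-\tfrac18-o(1)-\tfrac14-Cn\eps_n,$$
uniformly in $\xi$, which proves iii).
\end{proof}

For reducible lattices, commuting subgroups take the place of flats.

\begin{lemma}\label{reducible}
Proposition \ref{key} also holds, with $z=0$, if $\rho$ is tempered and $\Lambda$ is a reducible lattice in a semisimple Lie group as in Theorem \ref{red}.
\end{lemma}

\begin{proof}
The finitely generated group $\Lambda$ has two commuting normal subgroups $\Lambda_1,\Lambda_2$ which are lattices in complementary factors of $G$ \cite[Ch.~V]{Ra}. They are finitely generated and not amenable. Let $w_1,w_2$ be the positions at time $n$ of independent simple random walks on them, and let $\mathbf M$ denote expectation. By Kesten's theorem there is $\delta>0$ with
\begin{equation}\label{kesten}
\|\mathbf M(w\cdot T)\|_2\le e^{-2\delta n}\|T\|_2\qquad(T\in\ell^2(\cH))
\end{equation}
for $w=w_1$ and $w=w_2$, and hence for their conjugates by a fixed element.

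For $g\in\Lambda$, write $b(g)$ as a sum of $|g|$ translates of operators $b(s)$ with $s\in\Sigma$. Applying \eqref{split} with $N=N_n$ and \eqref{kesten} to each term, we get for every unit vector $\xi$
\begin{equation}\label{walk}
\mathbf M\|(wg\cdot F-w\cdot F)\xi\|\le C|g|\eps_n.
\end{equation}
By conditioning, we may also use this for random $g$ independent of $w$.

Put $F_n=\mathbf M(w_1\cdot F)$. Then i) is immediate from \eqref{walk}. For $\lambda\in\Lambda$ let $w=\lambda w_1\lambda^{-1}\in\Lambda_1$. Apply \eqref{walk} to consecutive terms of the sequence
$$\lambda w_1=w\lambda,\qquad w,\qquad ww_2=w_2w,\qquad w_2.$$
This gives $\mathbf M\|(\lambda w_1\cdot F-w_2\cdot F)\xi\|\le C_\lambda n\eps_n$. Assertion ii) follows, and the variance of $(w_1\cdot F)\xi$ is at most $Cn\eps_n$. Finally, $\mathbf M(w_1\cdot F^2)\to1$ in norm, by \eqref{kesten} and the compactness of $F^2-1$. This proves iii).
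\end{proof}

\subsection{Summable modules over higher rank groups and lattices}

\begin{proof}[Proof of Theorem \ref{max}]
Take $F_n$ and $z$ from Proposition \ref{key}. Write $e=\rho(z)$ and $\cH'=(1-e)\cH$. Since $z\in C^*_{max}(\Lambda)$, the commutator $[F,e]$ is compact. So $F$ is a compact perturbation of $eFe\oplus F'$, where $F'=(1-e)F(1-e)$.

On $e\cH$ the group acts through the compact unitary group of the finite dimensional algebra $zC^*_{max}(\Lambda)$. Averaging over this compact group changes $eFe$ by a compact operator and makes it invariant. Its kernel is then a finite dimensional virtual representation, and on the complement of the kernel it is homotopic to its sign, which is degenerate. It remains to study $(\cH',\rho,F')$.

Put $F_n'=(1-e)F_n(1-e)$. Along any sequence of indices with $n\eps_n\to0$, Proposition \ref{key} ii) gives
\begin{equation}\label{comm}
\|[F_n,\rho(a)]\|\to0\qquad\text{for all }a\in C^*_{max}(\Lambda).
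\end{equation}
Taking $a=z$ and using Proposition \ref{key} iii), we see that eventually $F_n'$ is invertible on $\cH'$, with $\|(F_n')^{-1}\|\le2$.

i) If $J\subset\Li_0$, then $n\eps_n\to0$. Interpolate the $F_n'$ linearly to a path $F_t'$. By Proposition \ref{key} i), $\|(F_t')^{-1}\|\le3$ for $t\ge t_0$. The involutions $S_t=\operatorname{sign}(F_t')$ are compact perturbations of $F'$ and depend norm continuously on $t$. Approximating the sign function by polynomials on $\{\frac13\le|s|\le\|F\|\}$ shows that $\|\lambda\cdot S_t-S_t\|\to0$ as $t\to\infty$, uniformly for $\lambda$ in compact sets. Thus
$$\big(C_0([t_0,\infty),\cH'),\ \rho,\ (S_t)_t\big)$$
is an equivariant Kasparov cycle over $C[t_0,\infty]$. Its fibre at $t_0$ is a compact perturbation of $(\cH',\rho,F')$, and its fibre at $\infty$ is zero. So $(\cH',\rho,F')$ is null-homotopic.

ii) If $J\not\supset\Li$, then $\liminf\eps(N)\log N=0$, since otherwise $1/\log N=O(\eps(N))$. For $n=\lceil\delta^{-1}\log N\rceil$ we have $\eps(N_n)\le\eps(N)$. Hence $n\eps_n\to0$ along a subsequence. Along it, the involutions $S_n=\operatorname{sign}(F_n')$ are compact perturbations of $F'$ which satisfy \eqref{comm} on $\cH'$.

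Let $p$ be a projection, and $u$ a unitary, in a matrix algebra over the unitization of $C^*_{max}(\Lambda)$. The index pairing is computed by the compression of $S_n$ to the range of $\rho(p)$ in the even case, and by the compression of $\rho(u)$ to the range of $\frac12(1+S_n)$ in the odd case. By \eqref{comm} these compressions are eventually invertible. So the index pairing of $(\cH',\rho,F')$ vanishes.

iii) If $J\subset\mathcal M$, then $\sum\eps_n<\infty$ by Cauchy condensation, and $n\eps_n\to0$ because $\eps_n$ decreases. By Proposition \ref{key} i) and ii), the $F_n$ converge in norm to an invariant compact perturbation of $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{red}]
The representation $\rho$ is tempered. So Proposition \ref{key} or Lemma \ref{reducible} applies with $z=0$, and the preceding proof goes through with $\cH'=\cH$. The homotopy in i) involves only the representation $\rho$, so it is a homotopy over $C^*_{red}(\Gamma)$.
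\end{proof}

\begin{remark}\label{loglog}
Theorem \ref{max} iii) fails for $\Li_0$. Let $u$ be the diagonal operator on $\ell^2(\Gamma)$ with entries $\exp(i\log\log(3+|g|))$, and let $F=\left(\begin{smallmatrix}0&u^*\\u&0\end{smallmatrix}\right)$. For $s\in\Sigma$, the entries of $s\cdot u-u$ are $o(1/|g|)$. Balls grow at most exponentially, so $s\cdot u-u\in\Li_0$. But invariant operators have constant diagonal, and the diagonal of $u$ has no limit at infinity.
\end{remark}

\subsection{A module at the threshold}

\begin{proof}[Proof of Theorem \ref{sharp}]
We use the Witten deformation \cite{Wi} on $X=G/K$, as in \cite[IV.9.$\alpha$]{Co2}, and verify the estimates that we need. Give $X$ its Riemannian metric, and let $\cH$ be the space of square integrable forms, graded by parity. This representation is induced from $K$, so it is tempered, as is its restriction to $\Gamma$. Put
$$r=d(o,\cdot),\qquad\phi=\tfrac\tau2r^2,\qquad d_\phi=e^{-\phi}de^{\phi},\qquad D=d_\phi+d_\phi^*.$$
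As $X$ is complete, $D$ is essentially selfadjoint on compactly supported smooth forms. The Weitzenb\"ock formula reads
\begin{align*}
D^2&=(\nabla+d\phi)^*(\nabla+d\phi)+\mathcal R+2\mathcal Q\\
&=\nabla^*\nabla+\tau^2r^2-\operatorname{tr}\operatorname{Hess}\phi+\mathcal R+2\mathcal Q.
\end{align*}
Here $\mathcal R$ is a bounded curvature term, and $\mathcal Q$ is the Hessian of $\phi$ acting on forms as a derivation. Since the curvature is bounded and nonpositive, $\tau\le\operatorname{Hess}\phi\le C\tau(1+r)$. Fix $\tau>\|\mathcal R\|$. By the first line, $D^2\ge\tau$ on forms of positive degree. Thus $\ker D=\C e^{-\phi}$.

By the second line, $D^2\ge\nabla^*\nabla+\frac12\tau^2r^2-C$. For $0<t\le1$, the heat kernel of $\nabla^*\nabla$ is $O(t^{-\dim X/2})$ on the diagonal. The volume of balls grows at most exponentially. So the min-max principle and the Golden--Thompson inequality give
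$$\Tr e^{-tD^2}\le Ct^{-\dim X/2}\int_Xe^{-t\tau^2r^2/2}\le e^{C'/t}.$$
Taking $t=1/s$ shows that $|D|$ has at most $e^{(C'+1)s}$ eigenvalues below $s\ge1$. Hence $(1+D^2)^{-1/2}\in\Li$.

Let $F=D(1+D^2)^{-1/2}$, and for $g\in G$ let $D_g=g\cdot D$. The difference $D_g-D$ is Clifford multiplication by $d(g\cdot\phi-\phi)$. Its norm is at most $\tau\,d(o,go)$, because the inverse of the exponential map at any point is $1$-Lipschitz. We have
$$F=\frac1\pi\sum_\pm\int_0^\infty\big(D\pm i\sqrt{1+s^2}\big)^{-1}ds.$$
The resolvent identity and Cauchy--Schwarz in $s$ therefore give
$$|\langle(g\cdot F-F)\xi,\eta\rangle|\le\tau\,d(o,go)\,\|(1+D^2)^{-1/4}\xi\|\,\|(1+D_g^2)^{-1/4}\eta\|.$$
Thus $g\cdot F-F=(1+D_g^2)^{-1/4}Z(1+D^2)^{-1/4}$ with $\|Z\|\le\tau\,d(o,go)$. By \eqref{fan},
$$\mu_{2N}(g\cdot F-F)\le\tau\,d(o,go)\,\mu_N\big((1+D^2)^{-1/2}\big).$$
So $(\cH,\rho,F)$ is an $\Li$-summable Fredholm representation of index one.

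Finally let $G$ be a product of higher rank groups. All Kazhdan projections of $G$ and of $\Gamma$ act as zero on $\cH$, so they pair trivially with our module. A finite dimensional virtual representation with this property is zero, and so has index zero. This proves the last claim.
\end{proof}

\subsection{Other dense subalgebras}

We realize each class on irreducible representations, and then use the argument behind Kadison's transitivity theorem.

\begin{proof}[Proof of Theorem \ref{dense}]
Call a unital representation on a separable Hilbert space ample if it is faithful and its image contains no nonzero compact operator. By Voiculescu's theorem, any two ample representations are unitarily equivalent modulo compact operators \cite[Ch.~3]{HR}. By \cite[4.7.2]{Di}, $A$ has infinitely many inequivalent faithful irreducible representations. All are ample, since otherwise they would all be equivalent. Assign one of them to each odd class $x_j$ and two to each even class, without repetition.

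Let $x$ be odd, with assigned representation $\pi$. Adding a degenerate module, represent $x$ by an involution on an ample representation. Transport this involution to the space of $\pi$ by Voiculescu's theorem. This does not change the associated extension, so $x=[\pi,F]$ with $F=F^*$ and $F^2=1$. Put
$$\partial a=[F,\pi(a)],$$
and let $E$ be the space of compact operators anticommuting with $F$.

Let $x$ be even, with assigned representations $\pi_\pm$. Write even cycles as $(\rho_+,\rho_-,V)$, where $V$ is unitary and intertwining modulo compact operators. Their classes add under composition of the operators $V$. Voiculescu's theorem provides a cycle $(\pi_+,\pi_-,U)$; let $y$ be its class. Represent $x-y$ by a cycle $(\rho_+,\rho_-,W_0)$ with unital $\rho_\pm$. Add the degenerate cycle on the infinite multiple $\rho$ of $\rho_+\oplus\rho_-\oplus\pi_+$. This gives a representative $(\rho,\rho,W)$ with $\rho$ ample. Choose a cycle $(\pi_+,\rho,U_1)$ with $U_1$ unitary. Then $V=UU_1^*WU_1$ defines a cycle $(\pi_+,\pi_-,V)$ of class $x$. After a compact perturbation, $V$ is an isometry or a coisometry. Put
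$$F=\begin{pmatrix}0&V^*\\V&0\end{pmatrix},\qquad\partial a=\pi_-(a)V-V\pi_+(a),$$
and let $E$ be the space of compact operators from the space of $\pi_+$ to that of $\pi_-$.

In both cases $F^2-1$ has finite rank, and $a$ commutes with $F$ up to finite rank as soon as $\partial a$ has finite rank. Moreover $\partial$ maps $A$ into $E$, and the finite rank operators are dense in $E$.

The same formulas define $\partial$ on $\pi(A)''$ and on $(\pi_+\oplus\pi_-)(A)''$. These algebras consist of all operators and of all pairs of operators, respectively. There every $k\in E$ has a preimage of norm at most $\|k\|$. It is $\frac12Fk$ in the odd case, $(0,kV^*)$ if $V$ is an isometry, and $(-V^*k,0)$ if $V$ is a coisometry.

Let $\partial_j:A\to E_j$ be the map obtained from $x_j$. We claim that for every $m$,
$$(\partial_1,\dots,\partial_m):A\longrightarrow E_1\oplus\dots\oplus E_m$$
maps the open unit ball onto a set containing the open unit ball of the maximum norm. The irreducible representations involved are inequivalent, so the image of $A$ is strongly dense in the product of their full operator algebras. By Kaplansky's density theorem, the closure of the image of the unit ball in the weak operator topology contains the unit ball of $\bigoplus E_j$. On bounded sets of compact operators, this topology is the weak topology of the Banach space. By convexity, the norm closure also contains the unit ball. Successive approximation, as in the open mapping theorem, proves the claim.

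Now let $a\in A$ and $\eta>0$. By the claim we can choose inductively $a_m\in A$ such that $\|a_m\|<2^{-m}\eta$, $\partial_ja_m=0$ for $j<m$, and $\partial_m(a+a_1+\dots+a_m)$ has finite rank. Then $a'=a+\sum a_m$ is within $\eta$ of $a$, and every $\partial_ja'$ has finite rank. Hence the $*$-subalgebra
$$\mathcal A=\{a\in A:\ [F_j,\rho_j(a)]\text{ has finite rank for all }j\}$$
is dense.
\end{proof}

\begin{proof}[Proof of Corollary \ref{densecor}]
By the Borel density theorem, the elements of $\Gamma$ with finite conjugacy class form a finite central subgroup $Z$. The minimal projections of $\C Z$ therefore split the von Neumann algebra of $\Gamma$ into finitely many factors of type $\mathrm{II}_1$. They split $C^*_{red}(\Gamma)$ into weakly dense subalgebras $A_\chi$ of these factors.

Each $A_\chi$ is separable and prime, and so has a faithful irreducible representation \cite[3.9.1]{Di}. If its image contained a nonzero compact operator, then $A_\chi$ would have an ideal isomorphic to an algebra of all compact operators on a Hilbert space. This ideal would be weakly dense in the factor, which would then be of type I. So Theorem \ref{dense} applies to each $A_\chi$, and we take the direct sum.
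\end{proof}

\end{document}
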